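\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\EAF}{E^{\mathrm{af}}}
\newcommand{\cEAF}{\mathcal{E}^{\mathrm{af}}}
\newcommand{\cMAF}{\mathcal{M}^{\mathrm{af}}}
\newcommand{\cDAF}{\mathcal{D}^{\mathrm{af}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[A short proof of the average field approximation]{A short proof of the
average field approximation for almost bosonic extended anyons}
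\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $N$ trapped anyons in the plane, with statistics parameter of order
$N^{-1}$ and magnetic fluxes spread over discs of radius $R$. Lundholm and
Rougerie proved that, if $R$ decays like a small power of $N$, the ground state
energy and the ground states are described for large $N$ by a one-body functional
with a self-generated magnetic field. We give a short proof of their theorem.
The kinetic energy is kept in the form of a squared norm, and bounded from below
by discarding the high frequencies of the covariant derivative. One estimate then
gives both compactness and the right to replace $R$ by a fixed radius, and the
qualitative quantum de Finetti theorem does the rest. The proof applies whenever
$R\to0$ and $|\log R|=o(N)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

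\section{Introduction}

Exchanging two identical particles in the plane may multiply their wave function
by any phase $e^{i\pi\alpha}$ \cite{LeiMyr,Wilczek}. Particles of this kind are
called anyons, and they are used to describe the excitations of fractional quantum
Hall systems \cite{AroSchWil}. Since even the ideal anyon gas has not been solved,
one often resorts to the average field approximation, in which the statistics is
represented by a magnetic field proportional to the density. Lundholm and
Rougerie~\cite{LunRou} gave the first derivation of this approximation from the
many-body ground state problem, for extended anyons with $\alpha$ of order $N^{-1}$.
Their result was later extended by Girardot~\cite{Girardot} and
Visconti~\cite{Visconti}. The purpose of this note is to show that it follows from
a brief lower semicontinuity argument.

\subsection{The model}

We work in the magnetic gauge, where anyons are bosons with attached fluxes.
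A flux spread uniformly over a disc of radius $R$ has the vector potential
\begin{equation}\label{eq:K}
  K_R(x):=\frac{x^\perp}{\max(|x|,R)^2},\qquad (a,b)^\perp:=(-b,a).
\end{equation}
This is the field denoted $\nabla^\perp w_R$ in \cite{LunRou}, and $R=0$ corresponds
to a point flux. With $p_j=-i\nabla_j$, the Hamiltonian for $R>0$ is
\begin{equation}\label{eq:H}
  H_N^R:=\sum_{j=1}^N\bigg[\Big(p_j+\alpha\sum_{k\ne j}K_R(x_j-x_k)\Big)^2+V(x_j)\bigg],
  \qquad \alpha=\frac{\beta}{N-1},
\end{equation}
on $L^2_\sym(\R^{2N})$. Throughout the paper $\beta\in\R$ is fixed and
\begin{equation}\label{eq:V}
  0\le V\in L^1_{\mathrm{loc}}(\R^2),\qquad V(x)\to\infty\quad\text{as }|x|\to\infty .
\end{equation}
Because $K_R$ is bounded, $H_N^R$ is defined by a closed quadratic form on the
symmetric functions $\Psi\in H^1(\R^{2N})$ with $\int V(x_1)|\Psi|^2<\infty$.
By a \emph{state} we mean a normalized element of this form domain, and we set
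$E^R(N):=\inf\sigma(H_N^R)$. The reduced density matrices of a state $\Psi_N$ are
\[
  \gamma_N^{(k)}:=\Tr_{k+1\to N}|\Psi_N\rangle\langle\Psi_N|,\qquad \Tr\gamma_N^{(k)}=1 .
\]

\subsection{The average-field functional}

If the other particles are distributed according to a density $\rho$, their fluxes
produce on average the potential $\beta\bA^R[\rho]$, where
\[
  \bA^R[\rho]:=K_R*\rho,\qquad \bA[\rho]:=K_0*\rho .
\]
Taking $\rho=|u|^2$ and $R=0$ leads to the functional
\begin{equation}\label{eq:AF}
  \cEAF[u]:=\int_{\R^2}\Big(\big|(p+\beta\bA[|u|^2])u\big|^2+V|u|^2\Big).
\end{equation}
It is finite on $\cDAF:=\{u\in H^1(\R^2):\int V|u|^2<\infty\}$ by Lemma~\ref{lem:AF},
and as in \cite{LunRou} it is set equal to $+\infty$ elsewhere. We write
$\mathcal S$ for the unit sphere of $L^2(\R^2)$ and
\[
  \EAF:=\inf_{u\in\mathcal S}\cEAF[u]<\infty,\qquad
  \cMAF:=\{u\in\mathcal S:\cEAF[u]=\EAF\}.
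\]

\subsection{Expanded versus unexpanded energy}\label{sec:discussion}

The existing derivations \cite{LunRou,Girardot,Visconti} expand the squares in
\eqref{eq:H}. This produces a two-body term involving the momentum, a three-body
potential and a singular two-body potential. In \cite{LunRou} each of these is
compared with the kinetic energy, the three-body term by means of a geometric lemma
and the Hardy inequality of \cite{HofLapTid}. The state is then localized in Fock
space to finitely many modes, and the localization errors are balanced against the
error in a quantitative de Finetti theorem. This yields the theorem for
\begin{equation}\label{eq:LRrange}
  V(x)\ge c|x|^s-C,\qquad R\sim N^{-\eta},\qquad
  0<\eta<\frac14\Big(1+\frac1s\Big)^{-1},
\end{equation}
where $c,s>0$. Girardot reached all $\eta<1/4$ and included an external magnetic
field. Visconti reached all $\eta>0$, as well as $R=e^{-N^\kappa}$ with $0<\kappa<1$,
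by a decomposition over many energy scales and under a condition on $\nabla V$.

We leave the square as it is. By symmetry, the energy per particle of a state is
\begin{equation}\label{eq:energy}
  \frac1N\langle\Psi_N,H_N^R\Psi_N\rangle=\norm{D_N^R\Psi_N}^2+\Tr\big[V\gamma_N^{(1)}\big],
  \quad
  D_N^R:=p_1+\frac{\beta}{N-1}\sum_{k=2}^NK_R(x_1-x_k).
\end{equation}
Let $P_\Lambda:=\1(|p_1|\le\Lambda)$. Our starting point is the inequality
\begin{equation}\label{eq:idea}
  \norm{D_N^R\Psi_N}\ge\norm{P_\Lambda D_N^R\Psi_N}.
\end{equation}
The projection acts on $D_N^R\Psi_N$ rather than on $\Psi_N$, so there are no
localization errors. It makes the momentum bounded, and it also maps $L^{4/3}$ into
$L^2$. As a result we only need $K_0$ to be locally in $L^q$ for $q<2$, which it is,
and the divergence of $\int_{|x|\le1}|K_R|^2$ plays no role in the lower bound.
On the right side of \eqref{eq:idea} one can therefore replace $R$ by a small radius
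independent of $N$. What remains is a mean-field problem with bounded operators.

Several ingredients are borrowed. The combination of compactness, the quantum
de Finetti theorem and Fatou's lemma is the method of Lewin, Nam and Rougerie for
trapped bosons \cite[Section~3]{LewNamRou}, which has its origins in
\cite{FanSpoVer,RagWer}. The use of the diamagnetic inequality for a priori bounds,
the product trial state, and the estimate of $\bA^R-\bA$ by Young's inequality come
from \cite{LunRou}. Our lower bound can be viewed as a many-body version of the weak
lower semicontinuity argument used in \cite[Appendix~A]{LunRou} to minimize $\cEAF$.
The contribution of this note is to use \eqref{eq:idea}, together with
Lemma~\ref{lem:radius}, in place of the term-by-term analysis.

\subsection{Main result}

The following statement contains \cite[Theorem~1.1]{LunRou}, which is the case
\eqref{eq:LRrange}.

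\begin{theorem}[\textbf{Average field limit of the ground state}]\label{thm:main}\mbox{}\\
Fix $\beta\in\R$ and a potential $V$ as in \eqref{eq:V}. Let $R=R_N>0$ satisfy
\begin{equation}\label{eq:R}
  R\to0\quad\text{and}\quad\frac{|\log R|}{N}\to0\qquad\text{as }N\to\infty .
\end{equation}
Then
\begin{equation}\label{eq:main energy}
  \lim_{N\to\infty}\frac{E^R(N)}{N}=\EAF .
\end{equation}
Let $\Psi_N$ be ground states of $H_N^R$ or, more generally, states with
$\langle\Psi_N,H_N^R\Psi_N\rangle=E^R(N)+o(N)$. There exist a subsequence and a Borel
probability measure $\mu$ on $\mathcal S$, supported on $\cMAF$, such that along this
subsequence
\begin{equation}\label{eq:main state}
  \Tr\bigg|\gamma_N^{(k)}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\bigg|\to0
  \qquad\text{for every }k\ge1 .
\end{equation}
\end{theorem}

\begin{remark}[Scope of the method]\mbox{}\\
The second condition in \eqref{eq:R} is used only for the upper bound. It is the
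condition under which product states have the right energy, as noted in
\cite{AtaLunGir,LeeTri}. For $R=e^{-\omega N}$ with $\omega>0$, the trial states of
\cite{AtaLunGir} suggest that a term $2\pi\beta\tanh(\beta\omega)\int|u|^4$ has to be
added to $\cEAF$; the corresponding dynamics is derived in \cite{LeeTri}. Our lower
bound remains true in that regime, but it does not detect this term. Also, being
based on compactness, our argument gives no rate in \eqref{eq:main energy}.
\hfill$\Diamond$
\end{remark}

Section~\ref{sec:bounds} contains the main estimate and the a priori bound that
follows from it. The limit $N\to\infty$ is taken in Section~\ref{sec:MF}, and
Appendix~\ref{app:AF} supplies the elementary facts about $\cEAF$ that we need.
No result of \cite{LunRou,Girardot,Visconti} is used. Apart from textbook analysis,
the only input is the quantum de Finetti theorem, recalled as
Theorem~\ref{thm:deF}.

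\section{Estimates on the extended anyon Hamiltonian}\label{sec:bounds}

We write $\jp p:=(1+p^2)^{1/2}$. Norms without a subscript are $L^2$ norms, and scalar
operators act componentwise on $\C^2$-valued functions such as $D_N^R\Psi$. Constants
$C$ may depend on $\beta$, but never on $N$, on the radii or on $\Lambda$.

We use the two-dimensional Sobolev inequalities \cite[Theorems~8.4 and~8.5]{LieLos}
\begin{equation}\label{eq:Sobolev}
  \norm f_8\le C\norm f_{H^1},\qquad
  \norm f_4\le C\big\|\jp p^{1/2}f\big\|_2,\qquad
  \big\|\jp p^{-1/2}f\big\|_2\le C\norm f_{4/3},
\end{equation}
the third being the dual of the second. We also use the diamagnetic inequality
\cite[Theorem~7.21]{LieLos}: for $f\in H^1(\R^2)$ and bounded $a:\R^2\to\R^2$,
\begin{equation}\label{eq:diam}
  \big|\nabla|f|\big|\le|(p+a)f|\quad\text{almost everywhere}.
\end{equation}

\subsection{Dependence on the radius}

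It is clear from \eqref{eq:K} that $|K_r|\le1/r$, and that
$|K_R(x)-K_r(x)|\le|x|^{-1}\1(|x|\le r)$ when $0\le R\le r$. Integrating the latter
bound gives
\begin{equation}\label{eq:kernel}
  \norm{K_R-K_r}_{8/5}\le Cr^{1/4},\qquad\norm{K_R-K_r}_{4/3}\le Cr^{1/2}
  \qquad(0\le R\le r).
\end{equation}
The next lemma is the main estimate of the paper.

\begin{lemma}[\textbf{Changing the radius}]\label{lem:radius}\mbox{}\\
For $N\ge2$, $0<R\le r$ and $\Psi\in H^1(\R^{2N})$,
\begin{equation}\label{eq:radius}
  \big\|\jp{p_1}^{-1/2}(D_N^R-D_N^r)\Psi\big\|
  \le Cr^{1/4}\big(\norm\Psi+\norm{D_N^R\Psi}\big).
\end{equation}
\end{lemma}

\begin{proof}
For almost every $(x_2,\dots,x_N)$, the function $f:=\Psi(\cdot,x_2,\dots,x_N)$ belongs
to $H^1(\R^2)$. On it, $D_N^R$ acts as $p+a_R$ with
\[
  a_R(x):=\frac{\beta}{N-1}\sum_{k=2}^NK_R(x-x_k).
\]
The triangle inequality and \eqref{eq:kernel} give $\norm{a_R-a_r}_{8/5}\le Cr^{1/4}$,
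whatever the positions $x_k$. Hence, by \eqref{eq:Sobolev} and H\"older's inequality,
\[
  \big\|\jp p^{-1/2}(a_R-a_r)f\big\|_2\le C\norm{(a_R-a_r)f}_{4/3}\le Cr^{1/4}\norm f_8 .
\]
The last norm depends only on $|f|$, so that \eqref{eq:Sobolev} and \eqref{eq:diam} yield
\[
  \norm f_8^2\le C\big(\norm f_2^2+\norm{\nabla|f|}_2^2\big)
  \le C\big(\norm f_2^2+\norm{(p+a_R)f}_2^2\big).
\]
Square the first bound, insert the second, and integrate over $x_2,\dots,x_N$.
\end{proof}

\subsection{A priori bound for states of bounded energy}

The choice $r=1$ in the lemma controls half a derivative of the state. This is enough
for compactness.

\begin{proposition}[\textbf{A priori bound and compactness}]\label{pro:compact}\mbox{}\\
Let $0<R=R_N\le1$, and let $\Psi_N$ be states with
$\sup_NN^{-1}\langle\Psi_N,H_N^R\Psi_N\rangle<\infty$. Then
\begin{equation}\label{eq:apriori}
  M:=\sup_N\Tr\big[(\jp p+V)\gamma_N^{(1)}\big]<\infty,
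\end{equation}
and for each $k$ the sequence $(\gamma_N^{(k)})_{N\ge k}$ is relatively compact in trace norm.
\end{proposition}

\begin{proof}
Both terms in \eqref{eq:energy} are nonnegative, hence bounded. Decompose
\[
  p_1=D_N^R-(D_N^R-D_N^1)-(D_N^1-p_1).
\]
The last term is a multiplication operator of norm at most $|\beta|$. By
Lemma~\ref{lem:radius}, the norms $\|\jp{p_1}^{-1/2}p_1\Psi_N\|$ are therefore bounded.
Since $\jp p\le1+p^2\jp p^{-1}$, this proves \eqref{eq:apriori}.

The form sum $\jp p+V$ has compact resolvent, because $\jp p$ and $V$ both tend to
infinity (Rellich's criterion, \cite[Theorem~XIII.65]{ReeSim}). Thus the projection
$\Pi:=\1(\jp p+V\le L)$ has finite rank for every $L>0$, and
\[
  \Tr\big[(1-\Pi^{\otimes k})\gamma_N^{(k)}\big]\le k\Tr\big[(1-\Pi)\gamma_N^{(1)}\big]\le kM/L .
\]
By the Cauchy--Schwarz inequality, $\gamma_N^{(k)}$ is within $2(kM/L)^{1/2}$ of
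$\Pi^{\otimes k}\gamma_N^{(k)}\Pi^{\otimes k}$ in trace norm. The latter operators form a
bounded set in a finite-dimensional space, and $L$ is arbitrary.
\end{proof}

\section{Mean-field limit}\label{sec:MF}

\subsection{Preliminaries}

We need the following classical theorem of St{\o}rmer~\cite{Stormer} and Hudson and
Moody~\cite{HudMoo}, in the form given in \cite[Theorem~2.1]{LewNamRou}. It expresses a
consequence of Bose symmetry alone and involves no Hamiltonian.

\begin{theorem}[\textbf{Quantum de Finetti}]\label{thm:deF}\mbox{}\\
For $k\ge1$ let $\gamma^{(k)}\ge0$ be an operator of trace one on $L^2_\sym(\R^{2k})$, and
suppose that $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$. Then there is a Borel probability
measure $\mu$ on $\mathcal S$ such that
$\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)$ for all $k$.
\end{theorem}

\subsection{Truncated kinetic energy}

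For $r>0$ and $0<\Lambda\le\infty$, with $P_\infty=1$, define
\[
  T_k:=P_\Lambda\big(p_1+\beta K_r(x_1-x_k)\big),\qquad\text{so that}\qquad
  P_\Lambda D_N^r=\frac1{N-1}\sum_{k=2}^NT_k .
\]
When $\Lambda<\infty$, the operator $T_k$ is bounded, with norm at most $\Lambda+|\beta|/r$.

\begin{lemma}[\textbf{Averaging over the fluxes}]\label{lem:average}\mbox{}\\
For $N\ge3$ and symmetric $\Psi\in H^1(\R^{2N})$,
\begin{equation}\label{eq:count}
  \norm{P_\Lambda D_N^r\Psi}^2=\frac{N-2}{N-1}\langle T_2\Psi,T_3\Psi\rangle
  +\frac1{N-1}\norm{T_2\Psi}^2 .
\end{equation}
For $u\in\mathcal S$, assumed to be in $H^1(\R^2)$ if $\Lambda=\infty$,
\begin{equation}\label{eq:product}
  \langle T_2u^{\otimes3},T_3u^{\otimes3}\rangle
  =\big\|P_\Lambda(p+\beta\bA^r[|u|^2])u\big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry in $x_2,\dots,x_N$, the product $\langle T_j\Psi,T_k\Psi\rangle$ depends only on
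whether $j=k$. Counting the pairs gives \eqref{eq:count}. Next put
$F_y:=P_\Lambda(p+\beta K_r(\cdot-y))u$. The left side of \eqref{eq:product} equals
\[
  \iint\langle F_y,F_z\rangle\,|u(y)|^2|u(z)|^2\,dy\,dz=\norm{\int F_y\,|u(y)|^2\,dy}^2,
\]
and the last integral is $P_\Lambda(p+\beta\bA^r[|u|^2])u$.
\end{proof}

\subsection{Energy bounds}

We begin with the upper bound.

\begin{proposition}[\textbf{Energy of product states}]\label{pro:upper}\mbox{}\\
Assume \eqref{eq:R}. For every $u\in\mathcal S\cap\cDAF$,
\[
  \lim_{N\to\infty}N^{-1}\langle u^{\otimes N},H_N^Ru^{\otimes N}\rangle=\cEAF[u].
\]
In particular, $\limsup_{N\to\infty}E^R(N)/N\le\EAF$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:average} with $\Lambda=\infty$, $r=R\le1$ and $\Psi=u^{\otimes N}$.
By \eqref{eq:product} and Lemma~\ref{lem:AF}, the first term in \eqref{eq:count} tends to
$\|(p+\beta\bA[|u|^2])u\|^2$. For the second, note that $|K_R(x)|\le1$ for $|x|\ge1$,
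while $\int_{|x|\le1}|K_R|^2=\pi/2+2\pi|\log R|$. Young's inequality then gives
\begin{align*}
  \norm{T_2u^{\otimes N}}^2
  &\le2\norm{pu}^2+2\beta^2\iint|K_R(x-y)|^2|u(x)|^2|u(y)|^2\,dx\,dy\\
  &\le2\norm{pu}^2+C+C(1+|\log R|)\norm u_4^4=o(N).
\end{align*}
The potential energy per particle is $\int V|u|^2$ for all $N$.
\end{proof}

The lower bound holds however fast $R$ tends to zero. In its statement, $N$ may run
over any infinite set of integers.

\begin{proposition}[\textbf{Lower semicontinuity of the energy}]\label{pro:lower}\mbox{}\\
Let $0<R=R_N\to0$, and let $\Psi_N$ be states with
$\sup_NN^{-1}\langle\Psi_N,H_N^R\Psi_N\rangle<\infty$. There exist a subsequence and a Borel
probability measure $\mu$ on $\mathcal S$ such that, along this subsequence,
\eqref{eq:main state} holds and
\begin{equation}\label{eq:lower}
  \int\cEAF[u]\,d\mu(u)\le\liminf_{N\to\infty}\frac1N\langle\Psi_N,H_N^R\Psi_N\rangle .
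\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the limit measure.}
By Proposition~\ref{pro:compact} and a diagonal argument, we may pass to a subsequence
along which every $\gamma_N^{(k)}$ converges in trace norm. Partial traces are continuous
in this norm, so Theorem~\ref{thm:deF} applies to the limits and provides $\mu$ satisfying
\eqref{eq:main state}. For any self-adjoint one-body operator $B\ge0$ we have, in the
sense of quadratic forms,
\begin{equation}\label{eq:Fatou}
  \int\langle u,Bu\rangle\,d\mu(u)\le\liminf_{N\to\infty}\Tr\big[B\gamma_N^{(1)}\big].
\end{equation}
Indeed, \eqref{eq:main state} can be tested against the bounded operator $\min(B,n)\le B$,
and one lets $n\to\infty$ by monotone convergence. Taking $B=\jp p$ and using
\eqref{eq:apriori} and \eqref{eq:Sobolev}, we find that $\mu$-almost every $u$ belongs to
$L^4(\R^2)$.

\medskip
\noindent\textbf{Step 2: fixed cut-off and fixed radius.}
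Fix $\Lambda<\infty$ and $r>0$. The operators $T_k$ are bounded and do not depend on $N$.
Hence the last term in \eqref{eq:count} is $O(N^{-1})$, and
$\langle T_2\Psi_N,T_3\Psi_N\rangle=\Tr[T_2^*T_3\gamma_N^{(3)}]$. From \eqref{eq:main state}
and \eqref{eq:product} we obtain
\begin{equation}\label{eq:fixed}
  \lim_{N\to\infty}\norm{P_\Lambda D_N^r\Psi_N}^2
  =\int\big\|P_\Lambda(p+\beta\bA^r[|u|^2])u\big\|^2\,d\mu(u).
\end{equation}

\medskip
\noindent\textbf{Step 3: removal of the two parameters.}
For large $N$ we have $R\le r$. Since $\|P_\Lambda\jp{p_1}^{1/2}\|\le\jp\Lambda^{1/2}$,
inequality \eqref{eq:idea} and Lemma~\ref{lem:radius} imply
\[
  \norm{P_\Lambda D_N^r\Psi_N}
  \le\norm{D_N^R\Psi_N}+C\jp\Lambda^{1/2}r^{1/4}\big(1+\norm{D_N^R\Psi_N}\big).
\]
Let $\ell:=\liminf_N\|D_N^R\Psi_N\|$, which is finite. Then \eqref{eq:fixed} gives
\[
  \int\big\|P_\Lambda(p+\beta\bA^r[|u|^2])u\big\|^2\,d\mu(u)
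  \le\Big(\ell+C\jp\Lambda^{1/2}r^{1/4}(1+\ell)\Big)^2 .
\]
Add to this the bound \eqref{eq:Fatou} with $B=V$. Now let $r\to0$ and afterwards
$\Lambda\to\infty$, using Fatou's lemma each time. As $u\in L^4$ almost surely,
Lemma~\ref{lem:AF} identifies the limit of the integrand as $\cEAF[u]$. Therefore
\[
  \int\cEAF[u]\,d\mu(u)\le\ell^2+\liminf_{N\to\infty}\Tr\big[V\gamma_N^{(1)}\big],
\]
and \eqref{eq:lower} follows from \eqref{eq:energy}.
\end{proof}

\subsection{Convergence of the energy and of the states}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi_N$ be any states with $\langle\Psi_N,H_N^R\Psi_N\rangle=E^R(N)+o(N)$. Their energy
per particle is bounded by Proposition~\ref{pro:upper}. By Proposition~\ref{pro:lower},
every subsequence has a further subsequence along which \eqref{eq:main state} holds and
\[
  \EAF\le\int\cEAF[u]\,d\mu(u)\le\liminf_{N\to\infty}\frac{E^R(N)}N
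  \le\limsup_{N\to\infty}\frac{E^R(N)}N\le\EAF .
\]
All of these inequalities are thus equalities. As the first subsequence was arbitrary,
\eqref{eq:main energy} holds for the whole sequence. Moreover, the nonnegative function
$\cEAF-\EAF$ has integral zero, so that $\mu(\cMAF)=1$.
\end{proof}

\appendix

\section{Facts about the average-field functional}\label{app:AF}

\begin{lemma}[\textbf{Approximation of the functional}]\label{lem:AF}\mbox{}\\
If $u\in L^2(\R^2)\cap L^4(\R^2)$, then $\bA[|u|^2]u\in L^2$ and
\begin{equation}\label{eq:AF rate}
  \norm{\big(\bA^r[|u|^2]-\bA[|u|^2]\big)u}_2\le Cr^{1/2}\norm u_4^3 .
\end{equation}
Furthermore, with values in $[0,+\infty]$,
\begin{equation}\label{eq:AF limit}
  \cEAF[u]=\lim_{\Lambda\to\infty}\lim_{r\to0}
  \big\|P_\Lambda(p+\beta\bA^r[|u|^2])u\big\|^2+\int_{\R^2}V|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the inequalities of H\"older and Young, the left side of \eqref{eq:AF rate} is at most
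\[
  \norm{(K_r-K_0)*|u|^2}_4\norm u_4\le\norm{K_r-K_0}_{4/3}\norm u_4^3,
\]
and \eqref{eq:kernel} applies. Since $\bA^r[|u|^2]$ is bounded, it follows that
$v:=\beta\bA[|u|^2]u\in L^2$. In Fourier variables, the inner limit in \eqref{eq:AF limit}
is then $\int_{|\xi|\le\Lambda}|\xi\hat u(\xi)+\hat v(\xi)|^2\,d\xi$. As $\Lambda\to\infty$,
this increases to $\norm{pu+v}^2$ if $u\in H^1$, and to $+\infty$ otherwise.
\end{proof}

The lemma also shows that $\cEAF$ is a Borel function on $\mathcal S$, as was implicit in
\eqref{eq:lower}. Indeed, $\norm u_4$ and $\int V|u|^2$ are lower semicontinuous on
$\mathcal S$, the truncated norms in \eqref{eq:AF limit} are continuous by
\eqref{eq:product}, and $\cEAF=+\infty$ outside $L^4$.

\begin{remark}[The set of minimizers]\mbox{}\\
The set $\cMAF$ is nonempty, since $\mu(\cMAF)=1$. It is also closed, so it contains the
support of $\mu$ in the topological sense as well. To see this, let $u_n\in\cMAF$ converge
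to $u$ in $L^2$. Take $R=1/N$, and use Proposition~\ref{pro:upper} to choose
$N_1<N_2<\cdots$ such that $u_n^{\otimes N_n}$ has energy per particle at most $\EAF+1/n$.
Proposition~\ref{pro:lower} gives a probability measure $\nu$ on $\mathcal S$ with
$\int|v\rangle\langle v|\,d\nu(v)=|u\rangle\langle u|$ and $\int\cEAF\,d\nu\le\EAF$. The first
identity forces $\nu$-almost every $v$ to equal $u$ up to a constant phase, whence
$u\in\cMAF$.
\hfill$\Diamond$
\end{remark}

\begin{thebibliography}{99}

\bibitem{AroSchWil}
D.~Arovas, J.~R. Schrieffer and F.~Wilczek,
\emph{Fractional statistics and the quantum Hall effect},
Phys. Rev. Lett. \textbf{53} (1984), 722--723.

\bibitem{AtaLunGir}
A.~Ataei, D.~Lundholm and T.~Girardot,
\emph{Microscopic derivation of the stationary Chern--Simons--Schr\"odinger equation for
almost-bosonic anyons}, arXiv:2504.17488.

\bibitem{FanSpoVer}
M.~Fannes, H.~Spohn and A.~Verbeure,
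\emph{Equilibrium states for mean field models},
J. Math. Phys. \textbf{21} (1980), 355--358.

\bibitem{Girardot}
T.~Girardot,
\emph{Average field approximation for almost bosonic anyons in a magnetic field},
J. Math. Phys. \textbf{61} (2020), 071901; arXiv:1910.09310.

\bibitem{HofLapTid}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev and J.~Tidblom,
\emph{Many-particle Hardy inequalities},
J. London Math. Soc. \textbf{77} (2008), 99--114.

\bibitem{HudMoo}
R.~L. Hudson and G.~R. Moody,
\emph{Locally normal symmetric states and an analogue of de Finetti's theorem},
Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{33} (1976), 343--351.

\bibitem{LeeTri}
J.~Lee and A.~Triay,
\emph{Gross--Pitaevskii dynamics for almost-bosonic anyons}, arXiv:2612.16663.

\bibitem{LeiMyr}
J.~M. Leinaas and J.~Myrheim,
\emph{On the theory of identical particles},
Nuovo Cimento B \textbf{37} (1977), 1--23.

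\bibitem{LewNamRou}
M.~Lewin, P.~T. Nam and N.~Rougerie,
\emph{Derivation of Hartree's theory for generic mean-field Bose systems},
Adv. Math. \textbf{254} (2014), 570--621; arXiv:1303.0981.

\bibitem{LieLos}
E.~H. Lieb and M.~Loss,
\emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LunRou}
D.~Lundholm and N.~Rougerie,
\emph{The average field approximation for almost bosonic extended anyons},
J. Stat. Phys. \textbf{161} (2015), 1236--1252; arXiv:1505.05982.

\bibitem{RagWer}
G.~A. Raggio and R.~F. Werner,
\emph{Quantum statistical mechanics of general mean field systems},
Helv. Phys. Acta \textbf{62} (1989), 980--1003.

\bibitem{ReeSim}
M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators},
Academic Press, 1978.

\bibitem{Stormer}
E.~St{\o}rmer,
\emph{Symmetric states of infinite tensor products of $C^*$-algebras},
J. Funct. Anal. \textbf{3} (1969), 48--68.

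\bibitem{Visconti}
F.~L.~A. Visconti,
\emph{Average-field approximation for dilute almost-bosonic anyons},
Calc. Var. Partial Differential Equations \textbf{65} (2026), 260; arXiv:2507.01102.

\bibitem{Wilczek}
F.~Wilczek,
\emph{Fractional Statistics and Anyon Superconductivity}, World Scientific, 1990.

\end{thebibliography}

\end{document}
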